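\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}\newcommand{\eps}{\varepsilon}\newcommand{\bk}{\mathbf k}
\newcommand{\fc}{\mathfrak c}\newcommand{\fd}{\mathfrak d}\newcommand{\fp}{\mathfrak p}
\newcommand{\fh}{\mathfrak h}\newcommand{\fb}{\mathfrak b}\newcommand{\ri}{\mathrm i}
\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}\newcommand{\cC}{\mathcal C}\newcommand{\cN}{\mathcal N}
\newcommand{\sP}{\mathsf P}\newcommand{\sd}{\mathsf d}
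\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\cov}{cov}

\title{Continuity Theorems for Jack Generating Functions\\ at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang showed that, for a fixed Jack parameter $\theta$, a discrete $N$-particle system satisfies a central limit theorem in the sense of moments exactly when certain Taylor coefficients of its Jack generating function converge. We give necessary and sufficient conditions for an arbitrary sequence $\theta=\theta_N>0$. They cover the law of large numbers, Gaussian and non-Gaussian fluctuations, and joint fluctuations of several levels, and they assume only finite moments. For systems with bounded support we also prove a continuity theorem of L\'evy type: the fluctuations converge in distribution if and only if the generating function converges pointwise along explicit points approaching unity. This rests on a zero-free polydisc for Jack characters that is uniform in $N$ and $\theta$. As applications, we obtain complex asymptotics of Jack characters with all $N$ variables moving, and multilevel central limit theorems for corners processes and nonintersecting random walks at every temperature.
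\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

L\'evy's continuity theorem turns convergence in distribution into pointwise convergence of Fourier transforms. For particle systems with log-gas interaction at inverse temperature $\beta=2\theta$, the natural Fourier transform is the Jack generating function. It was introduced by Huang \cite{H}, following the Schur generating functions of Bufetov and Gorin \cite{BG1,BG2,BG3}. The main theorems of \cite{H} give a sufficient condition for the law of large numbers, and a necessary and sufficient condition for the central limit theorem, in terms of the germ of this function at unity.

In those theorems $\theta$ is fixed, the limit is Gaussian, and convergence means convergence of moments. We remove each of these restrictions.

First, $\theta$ may depend on $N$ in any way. One criterion and one covariance formula cover $\theta N\to0$, the high temperature regime $\theta N\to\gamma$, and all regimes with $\theta N\to\infty$, including $\theta\to\infty$. The criterion also characterizes non-Gaussian limits and joint limits of several levels. The analyticity assumption of \cite{H} is not needed.

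Second, for systems with bounded support we characterize convergence in distribution, with no condition on the moments of the fluctuations. Here Taylor coefficients do not suffice, and the logarithm of a Jack character has to be controlled at complex points. We prove that Jack characters have no zeros in a polydisc whose rescaled radius is an absolute constant.

\subsection{Formulation}

A signature is a sequence of integers $\la=(\la_1\ge\dots\ge\la_N)$. Given $\theta>0$ and a length scale $L\geq1+\theta N$, put
\begin{equation}
\sigma=1+\theta N,\qquad g=\frac{\theta N}{\sigma},\qquad \eps=\frac\sigma L,\qquad \hbar=\frac1{N\sigma}.
\end{equation}
The particles, their empirical density and its moments are
\[
\ell_i=\la_i+\theta(N-i),\qquad y_i=\frac{\ell_i}L,\qquad \mu[\la]=\frac1N\sum_{i=1}^N\delta_{y_i},\qquad m_k=\frac1N\sum_{i=1}^Ny_i^k .
\]
Both $\theta$ and $L$ may depend on $N$. We assume only that
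\[
g\to\bar g\in[0,1],\qquad \eps\to\bar\eps\in[0,1]\qquad (N\to\infty),
\]
which can always be arranged along a subsequence. Up to a shift and an asymptotically trivial rescaling, the setting of \cite{H} is $\theta$ fixed and $L=\sigma$. High temperature corresponds to $0<\bar g<1$.

Throughout, $M_N$ is a real measure of total mass one on signatures of length $N$, with finite absolute moments of all orders. Except in Section \ref{s:levy}, it need not be positive; expectations and cumulants are defined algebraically.

\begin{definition}
The sequence $M_N$ satisfies the \emph{law of large numbers} if there are numbers $\fp_k$ such that $\E[m_{k_1}\cdots m_{k_r}]\to\fp_{k_1}\cdots\fp_{k_r}$ for all $k_1,\dots,k_r$.

Let $\delta=\delta_N\to0$ be positive. The \emph{fluctuations converge at scale $\delta$} if each $\E m_k$ converges and all joint moments of
\[
\xi_k=(m_k-\E m_k)/\delta,\qquad k\ge1,
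\]
converge. If moreover the limiting cumulants of order at least three vanish, the \emph{central limit theorem} holds at scale $\delta$.
\end{definition}

The basic scale is $\delta=\hbar^{1/2}$. It has order $N^{-1}$ at fixed temperature and order $N^{-1/2}$ at high temperature.

\subsection{Jack generating functions}

Let $P_\la(x;\theta)$ be the Jack Laurent polynomial in $x_1,\dots,x_N$. The Jack character and the Jack generating function are
\[
\chi_\la(x)=\frac{P_\la(x;\theta)}{P_\la(1^N;\theta)},\qquad F_N(x)=\sum_\la M_N(\la)\chi_\la(x).
\]
We use the coordinates
\begin{equation}\label{e:coord}
x_i=1+\eps w_i,\qquad u_a=\frac1N\sum_{i=1}^Nw_i^a,\qquad t_a=\frac{u_a}\hbar=\sigma\sum_{i=1}^Nw_i^a .
\end{equation}
By Appendix \ref{s:app}, each Taylor coefficient of $\chi_\la$ at $1^N$ grows polynomially in $\la$. Hence $F_N$ is a well-defined symmetric formal power series in $w$ with constant term one. Up to degree $N$ it is a uniquely determined polynomial in $t_1,\dots,t_N$, and we write it as $F_N(t)$. For $\bk=(k_1,\dots,k_r)$ with $|\bk|=k_1+\dots+k_r\le N$, set
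\begin{equation}
\fc_\bk=\frac{\partial^r\ln F_N}{\partial t_{k_1}\cdots\partial t_{k_r}}\bigg|_{t=0}.
\end{equation}
When $L=\sigma$, the sums of derivatives that appear in the assumptions of \cite{H} are $\sigma^r\fc_\bk$, up to factorials.

\subsection{Related results}

For discrete systems, the Gaussian criterion is due to Bufetov and Gorin \cite{BG2,BG3} at $\theta=1$ and to Huang \cite{H} at fixed $\theta$. Cuenca and Do{\l}\k{e}ga \cite{CD} characterized the law of large numbers at high temperature. Their criterion is the case $0<\bar g<1$, $L=\sigma$ of Theorem \ref{t:lln}, in other coordinates. Fluctuations of several Jack dynamics at fixed $\theta$ can also be reached by loop equations \cite{GoH}.

For continuous systems, laws of large numbers were characterized through Bessel generating functions in \cite{BCG,Y,CX}. The closest work on fluctuations is that of Xu \cite{X}. It characterizes the one-level central limit theorem, in the sense of moments, for continuous systems at fixed and at high temperature, and leaves several levels to later work. Our results extend to continuous systems (Section \ref{s:cont}). To our knowledge the discrete fluctuation criterion for varying $\theta$, its non-Gaussian and multilevel forms in this generality, and the continuity theorem are new. The continuity theorem appears to be new even for $\theta=1$.

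The idea of expanding the logarithm of the kernel and then averaging is taken from \cite{CX,X}, where the expansion of the Bessel function comes from enumerating constellations. We derive the expansion of the Jack character from a Lax operator instead. This operator is a recentred form of the one found by Nazarov and Sklyanin \cite{NS} and by Sergeev and Veselov \cite{SV}.

Two degenerate cases of the zero-free polydisc are known. At $\theta=0$ the character is a permanent, and the statement follows from a theorem of Barvinok \cite{B}. For the unitary HCIZ integral, which is the continuous case with $\theta=1$, it is contained in the work of Novak \cite{No}, who also gives a full $1/N$ expansion. Real asymptotics of Jack polynomials at fixed $\theta$ were found by Guionnet and Huang \cite{GuH}. Our proof starts from an evolution equation on the symmetric group; for the Dunkl kernel, this equation and its Feynman--Kac form appear in \cite{JJLW}. Expanding the logarithm of the solution in local terms is the method of Kirkwood and Thomas \cite{KT}. The additional work lies in the terms that involve more than half of the particles.

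\subsection{Organization of the paper}

Section \ref{s:main} states the results. Section \ref{s:op} expands the logarithm of a Jack character, and Section \ref{s:zero} proves that the character does not vanish. Section \ref{s:proof} deduces the limit theorems, and Section \ref{s:appl} contains applications. The facts we quote about Jack polynomials are listed in Appendix \ref{s:app}.

\section{Main Results}\label{s:main}

The limits are described by one family of series. Let $u=(u_1,u_2,\dots)$ and $v=(v_1,v_2,\dots)$ be indeterminates, and let $u_0=1$. On series in one variable $w$, define $\sd f=(f(w)-f(0))/w$ and the linear functional $\tr w^a=u_a$. Put
\begin{equation}\label{e:lax}
\cL=(1+\bar\eps w)\Big((1-\bar g)\partial_w+\bar g\sum_{b\ge0}u_b\sd^{b+1}+\sum_{a\ge1}av_aw^{a-1}\Big),\qquad H_k=\tr(\cL^k1).
\end{equation}
Define $W_k(u,v)$ by
\begin{equation}\label{e:W}
\sum_{k\ge0}\frac{W_k}{z^{k+1}}=-\frac1{\bar g\bar\eps}\ln\Big(1-\bar g\bar\eps\sum_{k\ge0}\frac{H_k}{z^{k+1}}\Big),
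\end{equation}
with $W_k=H_k$ if $\bar g\bar\eps=0$. Each $W_k$ is a power series in $u$ whose coefficients are polynomials in $v$. From \eqref{e:lax},
\begin{equation}\label{e:tri}
W_k(0,v)=k\beta_1\cdots\beta_{k-1}v_k+(\text{a polynomial in }v_1,\dots,v_{k-1}),\qquad \beta_a=\bar g+a(1-\bar g)\ge1 .
\end{equation}
So the matrix $J_{ka}=\partial_{v_a}W_k(0,v)$ is triangular and invertible. We define $B_{ab}=B_{ab}(v)$ by
\begin{equation}\label{e:B}
\sum_bJ_{kb}B_{ab}=-\partial_{u_a}W_k(0,v),\qquad k,a\geq 1,
\end{equation}
and write $B[t]=\sum_{a,b}B_{ab}t_at_b$. Proposition \ref{p:exp} shows that $B$ is symmetric.

\subsection{Law of large numbers}

\begin{theorem}\label{t:lln}
The law of large numbers holds if and only if $v_a=\lim\fc_a$ exists for every $a$, and $\fc_{k_1,\dots,k_r}\to0$ whenever $r\ge2$. In that case $\fp_k=W_k(0,v)$.
\end{theorem}

At fixed $\theta$, the sufficient condition of \cite{H} is the stronger requirement $\fc_{k_1,\dots,k_r}=o(N^{1-r})$.

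\subsection{Central limit theorems for one level}

\begin{theorem}\label{t:clt}
Let $\delta\to0$ and $\hbar/\delta^2\to\fh\in[0,\infty)$. The fluctuations converge at scale $\delta$ if and only if all the limits
\begin{equation}\label{e:cond}
v_a=\lim_{N\to\infty}\fc_a,\qquad \fd_{k_1,\dots,k_r}=\lim_{N\to\infty}\delta^{-r}\fc_{k_1,\dots,k_r}\quad(r\ge2)
\end{equation}
exist. The limit of $\xi$ is then $JX$, where $X$ is centred, has covariance $\fd_{a,b}-\fh B_{ab}$, and has cumulants $\fd_{k_1,\dots,k_r}$ of order $r\ge3$.

In particular, the central limit theorem holds if and only if \eqref{e:cond} holds with $\fd_{k_1,\dots,k_r}=0$ for $r\ge3$. The covariance is the finite sum
\begin{equation}\label{e:cov}
\lim_{N\to\infty}\cov(\xi_k,\xi_l)=\sum_{a,b}\fd_{a,b}\,\partial_{v_a}W_k\,\partial_{v_b}W_l+\fh\sum_a\partial_{v_a}W_k\,\partial_{u_a}W_l,
\end{equation}
evaluated at $(0,v)$.
\end{theorem}

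When $\theta N\to\infty$, the series $W_k$ have a closed form.

\begin{proposition}\label{p:closed}
Let $\bar g=1$ and $Z(w)=(1+\bar\eps w)\big(\sum_{b\ge0}u_bw^{-b-1}+\sum_{a\geq1}av_aw^{a-1}\big)$. Then
\[
W_k=\frac1{k+1}[w^{-1}]\frac{Z(w)^{k+1}}{1+\bar\eps w},
\]
where the denominator is expanded at $w=0$. Consequently \eqref{e:cov} equals
\[
[z^{-1}w^{-1}]\Big(\fh\sum_{a\ge1}az^{a-1}w^{-a-1}+\sum_{a,b\geq1}ab\,\fd_{a,b}z^{a-1}w^{b-1}\Big)Z(z)^kZ(w)^l\Big|_{u=0}.
\]
\end{proposition}

For fixed $\theta$, $L=\sigma$ and $\delta=1/N$ we have $\fh=1/\theta$. We recover the formulas of \cite{H}, with the particles shifted by one.

\subsection{Central limit theorems for several levels}\label{s:multi}

Let $N=N_0\ge N_1\ge\dots\ge N_p$ with $N_j/N\to\alpha_j>0$. Consider a Markov chain $\la^{(0)},\dots,\la^{(p)}$ of signatures of these lengths, with common $\theta$ and $L$. We assume that its transition weights satisfy
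\begin{equation}\label{e:kernel}
\sum_\nu Q_j(\la,\nu)\chi_\nu(x_1,\dots,x_{N_j})=G_j(x_1,\dots,x_{N_j})\,\chi_\la(x_1,\dots,x_{N_j},1^{N_{j-1}-N_j})
\end{equation}
for symmetric series $G_j$ with $G_j(1^{N_j})=1$. We also assume that each $Q_j(\la,\cdot)$ and the joint law have finite absolute moments of all orders. This allows both multiplication, as in \cite{H}, and restriction to fewer variables.

Quantities at level $j$ are formed with $N_j$ in place of $N$, and carry the index $j$. Then $\sigma_j/\sigma\to\rho_j=1-\bar g+\bar g\alpha_j>0$. The parameters $g_j,\eps_j$ converge, and $\hbar_j/\delta^2\to\fh_j=\fh/(\alpha_j\rho_j)$.

\begin{theorem}\label{t:multi}
Let $\delta$ be as in Theorem \ref{t:clt}. All means $\E m_k^{(j)}$ and all joint moments of $(\xi^{(j)}_k)_{j,k}$ converge if and only if \eqref{e:cond} holds at each level. If each level has a Gaussian limit, then so does the whole array. For $i\le j$,
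\begin{equation}\label{e:mcov}
\lim_{N\to\infty}\cov(\xi_k^{(i)},\xi_l^{(j)})=\sum_b\Big(\frac{\rho_j}{\rho_i}\Big)^{b-1}\partial_{v_b}W_l^{(j)}\Big(\sum_a\fd^{(i)}_{a,b}\,\partial_{v_a}W_k^{(i)}+\fh_i\,\partial_{u_b}W^{(i)}_k\Big),
\end{equation}
where $W^{(j)}$ is evaluated at $(0,v^{(j)})$.
\end{theorem}

\subsection{Convergence in distribution}\label{s:levy}

\begin{theorem}\label{t:zero}
There is an absolute constant $c>0$ with the following property. Let $N\ge1$, $\theta>0$, $L\ge1+\theta N$ and $\fb\ge1$, and let $\la$ satisfy $\max_i|y_i|\le\fb$. Then, for complex $w$ with $\max_i|w_i|\le c/\fb$,
\[
\chi_\la(1+\eps w)\ne0\qquad\text{and}\qquad|\hbar\ln\chi_\la(1+\eps w)|\le1 .
\]
The logarithm is the branch that vanishes at $w=0$.
\end{theorem}

For $t\in\C^n$ and $N\ge n$, there is a point $w\in\C^N$, unique up to order, with
\[
\sigma\sum_iw_i^a=t_a\quad(a\le n),\qquad\sum_iw_i^a=0\quad(n<a\le N).
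\]
We write $F_N\langle t\rangle$ for the value of the function $F_N$ at $x=1+\eps w$, and likewise $\chi_\la\langle t\rangle$. For the arguments used below, this point tends to $1^N$ as $N\to\infty$.

\begin{theorem}\label{t:levy}
Let $M_N$ be probability measures supported on $\{\max_i|y_i|\le\fb\}$, with $\fb\geq 1$ fixed.

\textup{(a)} The density $\mu[\la]$ converges weakly in probability to a deterministic measure if and only if there are real numbers $v_a$ such that $F_N\langle\ri t\rangle\to e^{\ri\langle t,v\rangle}$ for all $n$ and all $t\in\R^n$. The limit has moments $W_k(0,v)$.

\textup{(b)} Suppose that this holds, and let $\delta\to0$ and $\hbar/\delta^2\to\fh\in[0,\infty)$. The following are equivalent.
\begin{enumerate}
\item For some real constants $\fp_k^N$, the variables $(m_k-\fp_k^N)/\delta$, $k\ge1$, converge in finite-dimensional distributions.
\item For some real constants $v_a^N$ and every $n$, the functions
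\[
t\mapsto e^{-\ri\langle t,v^N\rangle/\delta}F_N\langle\ri t/\delta\rangle
\]
converge pointwise on $\R^n$ to a function $f_n$ that is continuous at $0$.
\end{enumerate}
With matching centrings, the limit in the first statement is $JX$, where $\E e^{\ri\langle t,X\rangle}=f_n(t)e^{\fh B[t]/2}$ for $t\in\R^n$. It is Gaussian exactly when every $f_n$ is the exponential of a polynomial of degree at most two.
\end{theorem}

The points used here leave the unit torus, so some control of the tails is needed even to define $F_N\langle\cdot\rangle$. We have not looked for the weakest such condition, nor for the best constant $c$.

\section{Heckman--Polychronakos Operators}\label{s:op}

Let $s_{ij}$ exchange $x_i$ and $x_j$. The Dunkl, Heckman--Polychronakos and Cherednik operators are
\begin{equation}\label{e:ops}
D_i=\partial_{x_i}+\theta\sum_{j\ne i}\frac{1-s_{ij}}{x_i-x_j},\qquad T_i=x_iD_i,\qquad\cC_i=T_i+\theta\sum_{j>i}s_{ij}.
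\end{equation}
The \emph{weighted degree} of a polynomial in variables indexed by $a\ge1$ gives weight $a$ to the $a$-th variable.

\subsection{Perelomov--Popov moments}

The following eigenvalue formula is known \cite{NS,SV,DG}. We include a short proof to fix the normalization.

\begin{lemma}\label{l:pp}
We have $\frac1N\sum_i(T_i/L)^k\chi_\la=q_k\chi_\la$, where
\begin{equation}\label{e:pp}
1-g\eps\sum_{k\ge0}\frac{q_k}{z^{k+1}}=\prod_{i=1}^N\Big(1-\frac{g\eps}{N(z-y_i)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\chi_\la$ and $f_k=(z-T_k)^{-1}f$, as series in $1/z$. Since $s_{kj}f_k=f_j$, we have $(z-\cC_k)f_k=f-\theta\sum_{j>k}f_j$. Downward induction on $k$ gives
\[
\prod_{i\ge k}\big(1-\theta(z-\cC_i)^{-1}\big)f=f-\theta\sum_{i\ge k}f_i .
\]
For $k=1$ the operator on the left is symmetric in the $\cC_i$, so it acts on $f$ by $\prod_i(1-\theta/(z-\ell_i))$. Now replace $z$ by $Lz$ and use $\theta N/L=g\eps$.
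\end{proof}

The logarithm of the right side of \eqref{e:pp} is
\[
-\sum_{j\ge1}\frac{(g\eps)^j}{jN^{j-1}}\int\frac{d\mu[\la](y)}{(z-y)^j}.
\]
Hence $q_k-m_k$ is a polynomial in $m_1,\dots,m_{k-1}$ of weighted degree less than $k$, with coefficients polynomial in $g\eps$ and $1/N$. At $(g,\eps,1/N)=(\bar g,\bar\eps,0)$, the relation between $m$ and $q$ is the relation \eqref{e:W} between $W$ and $H$.

\subsection{The logarithm of a Jack character}

Let $\cR$ be the ring of real rational functions of $(g,\eps,1/N)$ that are regular at every point of $[0,1]^2\times\{0\}$. By compactness, an element of $\cR$ is bounded uniformly in $\theta$ and $L$ once $N$ is large. It converges as $N\to\infty$, and a bar denotes its value at $(\bar g,\bar\eps,0)$.

\begin{proposition}\label{p:exp}
There are polynomials $\Phi_\bk\in\cR[m_1,m_2,\dots]$ of weighted degree at most $|\bk|$, symmetric in $\bk$, with the following properties.
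\begin{enumerate}
\item For every $n$ there is $N_0(n)\geq n$ such that, for $N\ge N_0(n)$ and all $\theta,L,\la$,
\begin{equation}\label{e:exp}
\hbar\ln\chi_\la=\Phi(u;m):=\sum_{r\ge1}\frac1{r!}\sum_{k_1,\dots,k_r}\Phi_{k_1,\dots,k_r}(m)\,u_{k_1}\cdots u_{k_r}
\end{equation}
up to terms of degree greater than $n$ in $w_1,\dots,w_N$.
\item $\bar\Phi$ is the unique series without constant term such that
\begin{equation}\label{e:HJ}
W_k(u,\nabla_u\bar\Phi)=m_k,\qquad k\ge1 .
\end{equation}
\item Write $K_a=\Phi_a$. The map $m\mapsto K(m)$ is triangular, and its inverse is polynomial over $\cR$, with $a$-th component of weighted degree at most $a$. The inverse of $\bar K$ is $v\mapsto W(0,v)$, and $\bar\Phi_{a,b}(m)=B_{ab}(\bar K(m))$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the coordinates \eqref{e:coord}, $T_i/L=(1+\eps w_i)\sigma^{-1}D_i^w$, where $D_i^w$ is the Dunkl operator in the variables $w$. Write $w=w_1$. We have
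\[
\sum_{j\ne1}\frac{w^a-w_j^a}{w-w_j}=N\sum_{b\ge0}u_b\sd^{b+1}w^a-\partial_ww^a .
\]
So on polynomials in $w$ and $u$, the operator $\sigma^{-1}D_1^w$ acts as
\begin{equation}\label{e:D}
\cD=\Big(1-g-\frac gN\Big)\partial_w+g\sum_{b\ge0}u_b\sd^{b+1}+\frac{1-g}N\sum_{a\ge1}aw^{a-1}\partial_{u_a}.
\end{equation}
Here we used $1/\sigma=1-g$ and $\theta/\sigma=g/N$. The last coefficient equals $\hbar$. Averaging over the distinguished index is the functional $\tr$.

Fix $n\le N$. Let $\phi=\phi_1+\dots+\phi_n$ be the part of $\hbar\ln\chi_\la$ of degree at most $n$, split into homogeneous components and written as a polynomial in $u$. Put $U=\sum_aaw^{a-1}\partial_{u_a}\phi$. Conjugation by $e^{\phi/\hbar}$ turns $\cD$ into $\cD+U$. Since $\cD$ lowers the degree by one, Lemma \ref{l:pp} gives
\begin{equation}\label{e:eq}
\tr\big[(1+\eps w)(\cD+U)\big]^k1=q_k\qquad\text{in degrees at most }n-k .
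\end{equation}
This is an identity of polynomials in $u$, because $u_1,\dots,u_n$ are algebraically independent.

Expand the component of degree $n-k$. A term containing $\phi_{n_1},\dots,\phi_{n_j}$ and $e$ factors $\eps w$ has $n_1+\dots+n_j+e=n$. As $\cD1=0$, the only term containing $\phi_n$ is
\begin{equation}\label{e:lin}
\tr\cD^{k-1}\sum_aaw^{a-1}\partial_{u_a}\phi_n .
\end{equation}
For each partition $\nu$ of $n$, take $k=\nu_1$ and extract the coefficient of $u_{\nu_2}u_{\nu_3}\cdots$. This gives a square linear system for the coefficients of $\phi_n$, whose matrix is polynomial in $g$ and $1/N$.

We check that this matrix is invertible over $\cR$. At $1/N=0$ the operator $\cD$ has no $u$-derivatives and lowers the power of $w$. Thus $\cD^{k-1}w^{a-1}=0$ for $a<k$, and $\cD^{k-1}w^{k-1}=\prod_{a=1}^{k-1}(g+a(1-g))\ge1$. The equation indexed by $\nu$ therefore involves the coefficient indexed by $\nu$, with a factor at least one, and otherwise only partitions with a larger first part. The matrix is triangular at $1/N=0$, and its determinant is a unit of $\cR$.

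Solving these systems inductively defines the $\Phi_\bk$ and proves the first claim. The bound on the weighted degree follows from $n_1+\dots+n_j\le n$ and the corresponding bound for $q_n$.

For fixed $N\ge N_0(n)$, $\theta$ and $L$, the vectors $(m_1,\dots,m_n)$ coming from signatures are Zariski dense in $\R^n$. So all the equations \eqref{e:eq}, and not only those selected above, hold identically in $m$. As $N\to\infty$ they become $H_k(u,\nabla_u\bar\Phi)=\bar q_k$, which is equivalent to \eqref{e:HJ}. Uniqueness follows from the triangular systems.

By the degree bound, $K_a$ is an $\cR$-multiple of $m_a$ plus a polynomial in $m_1,\dots,m_{a-1}$. Setting $u=0$ in \eqref{e:HJ} gives $W(0,\bar K(m))=m$. This holds for every $(\bar g,\bar\eps)$, so by \eqref{e:tri} the multiple is a unit of $\cR$, and $K$ is invertible as claimed. Differentiating \eqref{e:HJ} in $u_a$ at $u=0$ shows that $\bar\Phi_{a,b}$ solves \eqref{e:B}.
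\end{proof}

\begin{proof}[Proof of Proposition \ref{p:closed}]
By polynomiality we may assume that $\bar\eps>0$ and that only finitely many $u_b,v_a$ are nonzero. Let $G=\sum_{b\ge0}u_bw^{-b-1}$ and $f=\sum_kz^{-k-1}\cL^k1$. Let $[\,\cdot\,]_-$ keep the negative powers of $w$. Then $\sum_bu_b\sd^{b+1}f=Gf-[Gf]_-$, and $(z-\cL)f=1$ becomes
\[
(1-Z/z)\,(zf)=Y,\qquad Y:=1-(1+\bar\eps w)[Gf]_- .
\]
At each order in $1/z$, the series $zf$ is a polynomial in $w$ and $Y$ is a polynomial in $1/w$. Also $Y(-1/\bar\eps)=1$ and $Y(\infty)=1-\bar\eps\tr f$.

The functional $\phi\mapsto[w^{-1}]\,\phi/(1+\bar\eps w)$ vanishes on polynomials in $w$. On polynomials in $1/w$ it equals $(\phi(\infty)-\phi(-1/\bar\eps))/\bar\eps$. Applying it to the logarithm of the identity above gives
\[
[w^{-1}]\frac{\ln(1-Z/z)}{1+\bar\eps w}=\frac1{\bar\eps}\ln(1-\bar\eps\tr f)=-\sum_{k\geq0}\frac{W_k}{z^{k+1}} .
\]
This is the first formula. The second follows from $\partial_{v_a}W_k=[w^{-1}]aw^{a-1}Z^k$ and $\partial_{u_a}W_k=[w^{-1}]w^{-a-1}Z^k$.
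\end{proof}

\section{Zeros of Jack Characters}\label{s:zero}

We deduce Theorem \ref{t:zero} from a statement about complex perturbations of the random transposition walk. In this section $C$ denotes absolute constants, and $N\geq2$.

\subsection{An evolution on the symmetric group}

For $S\subset[N]=\{1,\dots,N\}$, let $\cF_S$ be the space of complex functions of $\pi\in S_N$ that depend only on $\pi|_S$. Norms $\|\cdot\|_2$ refer to the uniform probability measure, and $\sP_S$ is the conditional expectation onto $\cF_S$. We identify a transposition $\tau$ with its two-element support, and put
\[
\Delta_\tau f(\pi)=f(\pi\tau)-f(\pi),\qquad\Delta=\sum_\tau\Delta_\tau .
\]

\begin{proposition}\label{p:walk}
There is an absolute constant $\eta>0$ with the following property. Let $\theta>0$. Let $V_i(s)\in\cF_{\{i\}}$ and $b_\tau(s)\in\cF_\tau$ be continuous in $s\le0$, with
\[
\|V_i(s)\|_\infty\le\eta(1+\theta N)e^s,\qquad\|b_\tau(s)\|_\infty\le\eta .
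\]
Suppose that $\psi_s\to1$ as $s\to-\infty$, and that
\begin{equation}\label{e:walk}
\partial_s\psi=\sum_iV_i\psi+\theta\sum_\tau(1+b_\tau)\Delta_\tau\psi .
\end{equation}
Then $\sum_\pi\psi_0(\pi)\ne0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:zero}]
Replacing $L$ by $\fb L$, we may assume $\fb=1$. Then $|\la_i|\le L$ for all $i$. Let $c_0=\min(\eta,1)/2$ and $|z_i|\le c_0\eps$. We first show that $\chi_\la(e^z)\ne0$, which is clear if $N=1$.

Let $E_\la$ be the nonsymmetric Jack polynomial, so that $\cC_iE_\la=\ell_iE_\la$. By \eqref{e:ops},
\[
\cC_i=x_i\partial_{x_i}+\theta\sum_{j<i}\frac{x_i(1-s_{ij})}{x_i-x_j}+\theta\sum_{j>i}\frac{x_j(1-s_{ij})}{x_i-x_j}+\theta(N-i).
\]
Define
\[
\psi_s(\pi)=E_\la\big(\exp(e^sz_{\pi(1)}),\dots,\exp(e^sz_{\pi(N)})\big)\big/E_\la(1^N).
\]
Multiply the $i$-th eigenvalue equation by $e^sz_{\pi(i)}$ and sum over $i$. The result is \eqref{e:walk}, with
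\[
V_i=e^s\la_iz_{\pi(i)},\qquad1+b_{\{i,j\}}=\frac{y}{e^y-1}\bigg|_{y=e^s(z_{\pi(i)}-z_{\pi(j)})}\quad(i<j).
\]
Here $|V_i|\le c_0\sigma e^s$ and $|b_\tau|\le2c_0$. The mean of $\psi_0$ is $\chi_\la(e^z)$, which is nonzero by Proposition \ref{p:walk}.

Since $\chi_\la$ is a convex combination of monomials with exponents bounded by $L$, we have $\operatorname{Re}\ln\chi_\la(e^z)\le c_0N\sigma$ on this polydisc. Apply the Borel--Carath\'eodory inequality on complex lines through the origin. It gives $|\ln\chi_\la(e^z)|\le2c_0N\sigma\le1/\hbar$ for $|z_i|\le c_0\eps/2$. We may take $c=c_0/4$.
\end{proof}

To prove Proposition \ref{p:walk} we write $\psi=e^\varphi\zeta$. The function $\varphi$ solves the equation for $\ln\psi$, except for terms that involve more than half of the particles, and it is controlled in supremum norms. The omitted terms are exponentially small. They drive a linear equation for $\zeta$, which we control in $L^2$ norms, where the spectrum of $\Delta$ can be used.

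\subsection{Expansions}

An \emph{expansion} is a family $f=(f_S)_{S\subset[N]}$ with $f_S\in\cF_S$. It represents the function $\sum_Sf_S$. We lift operations on functions to expansions by saying where each term is placed:
\begin{itemize}
\item a product $f_Sf'_T$ is placed at $S\cup T$, and exponentials are defined by power series;
\item $\Delta_\tau f_S$, which vanishes unless $\tau$ meets $S$, is placed at $S\cup\tau$;
\item $V_i$ is placed at $\{i\}$, $b_\tau$ at $\tau$, and the constant $1$ at $\emptyset$.
\end{itemize}
The operator $\Delta$ is lifted in a different way. Call $S$ \emph{small} if $|S|\le N/2$ and \emph{large} otherwise.

For $i\in S$ we have $f_S(\pi)+\sum_{j\notin S}f_S(\pi(ij))=(N-|S|+1)\sP_{S\setminus i}f_S(\pi)$. For small $S$ we therefore write
\begin{equation}\label{e:small}
\Delta f_S=\Big(\sum_{\tau\subset S}\Delta_\tau-|S|(N-|S|+1)\Big)f_S+(N-|S|+1)\sum_{i\in S}\sP_{S\setminus i}f_S .
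\end{equation}
We place the first term at $S$, and the $i$-th term of the last sum at $S\setminus i$.

For large $S$, let $n=\lfloor N/4\rfloor$. Decompose $L^2(S_N)$ into isotypic components under right translation, indexed by partitions $\nu$ of $N$. Let $\Pi$ be the orthogonal projection onto the components with $\nu_1\ge N-n$. On the component $\nu$, the operator $-\Delta$ acts by $\binom N2$ minus the sum of the contents of $\nu$ (see \cite{DS}). This is at least $N(N-\nu_1)/2$. Hence
\begin{equation}\label{e:gap}
\Delta-N^2\Pi\le-N^2/8 .
\end{equation}
Both $\Delta$ and $\Pi$ are central, so they preserve each $\cF_S$.

The operator $A=\sum_{|T|=n}\sP_T$ is central as well. By the branching rule, $\sP_T$ is nonzero on each component with $\nu_1\ge N-n$. Since $A\ge\sP_T$, it acts there by a scalar at least one, and $\|A^{-1}\Pi\|\le1$. For large $S$ we write
\begin{equation}\label{e:large}
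\Delta f_S=(\Delta-N^2\Pi)f_S+N^2\sum_{|T|=n}\sP_TA^{-1}\Pi f_S .
\end{equation}
We place the first term at $S$ and the $T$-th term at $T$. Rules \eqref{e:small} and \eqref{e:large} define a linear operator $\tilde\Delta$ on expansions that lifts $\Delta$.

Fix $\omega=2^{12}$ and $\Omega=4\omega$. For $\kappa\in\{\omega,\Omega\}$ and $i\in[N]$, put
\[
|f|_\kappa=\sum_S\kappa^{|S|}\|f_S\|_\infty,\qquad|f|_{(i)}=\sum_{S\ni i}\Omega^{|S|}\|f_S\|_\infty,\qquad\|f\|=\sum_{S\ne\emptyset}\omega^{|S|}\|f_S\|_2 .
\]
Let $|f|'_{(i)}$ and $\|f\|'$ be the last two sums with an extra factor $|S|$ in each term. The norms $|\cdot|_\kappa$ are submultiplicative, and for expansions $f,h$,
\begin{equation}\label{e:leib}
|fh|_{(i)}\le|f|_{(i)}|h|_\Omega+|f|_\Omega|h|_{(i)},\qquad\|fh\|\le|f|_\omega\big(|h_\emptyset|+\|h\|\big).
\end{equation}
We write $\partial_s^+$ for the upper right derivative.

\begin{lemma}\label{l:diss}
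Let $\partial_sf=\theta\tilde\Delta f+h$. Then
\[
\partial_s^+\|f\|\le-\frac{\theta N}{16}\|f\|'+\|h\|,\qquad|(\tilde\Delta f)_\emptyset|\le\frac N\omega\|f\| .
\]
If $f$ is supported on small sets, then also $\partial_s^+|f|_{(i)}\le-\frac{\theta N}4|f|'_{(i)}+|h|_{(i)}$.
\end{lemma}

\begin{proof}
We count the contribution of each $f_S$, omitting the common factor $\theta$.

Let $S$ be small. The operator $\sum_{\tau\subset S}\Delta_\tau$ generates contractions in both norms. So the first term of \eqref{e:small} damps the weighted norm of $f_S$ at rate $|S|(N-|S|+1)$. The remaining terms return at most a fraction $1/\omega$ of this loss, because they are placed at smaller sets. The net rate is at least $N|S|/4$. A set containing $i$ receives terms only from sets containing $i$, so this proves the last claim.

Let $S$ be large. By \eqref{e:gap}, the first term of \eqref{e:large} damps $\|f_S\|_2$ at rate $N^2/8$. The other terms have total weighted norm at most
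\[
N^22^N\omega^n\|f_S\|_2\le N^24^{-N}\omega^{|S|}\|f_S\|_2\le\frac{N^2}{16}\,\omega^{|S|}\|f_S\|_2 .
\]
The net rate is at least $N^2/16\ge N|S|/16$. This proves the first claim.

The empty set receives at most $N\|f_S\|_2$ from a singleton $S$. It receives a term from a large set only if $N\le3$, and then at most $3N\|f_S\|_2$, with $|S|\ge2$. This proves the second claim.
\end{proof}

\subsection{Proof of Proposition \ref{p:walk}}

Set $V_i=b_\tau=0$ for $s>0$, and continue $\psi$ by \eqref{e:walk}. Then $\sum_\pi\psi_s(\pi)$ is constant for $s\ge0$, so it suffices to show that it is nonzero for large $s$. Choose $s_0<0$ with $\omega^N\|\psi_{s_0}-1\|_\infty\le1/4$.

\medskip\noindent\emph{Step 1: the approximate logarithm.}
For an expansion $\varphi$, put
\[
Y_\tau=\Delta_\tau\varphi,\qquad\cN=\sum_\tau\Big[b_\tau(e^{Y_\tau}-1)+e^{Y_\tau}-1-Y_\tau\Big].
\]
Split $\cN=\cN^{\rm sm}+\cN^{\rm lg}$ according to small and large sets. Let $\varphi$ solve the finite-dimensional system
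\begin{equation}\label{e:phi}
\partial_s\varphi=\theta\tilde\Delta\varphi+\sum_iV_i+\theta\cN^{\rm sm},\qquad\varphi(s_0)=0 .
\end{equation}
It stays supported on small sets. Let $a=\max_i|\varphi|_{(i)}$.

If $\tau$ meets $S$ then $|S\cup\tau|\le|S|+1$, and at most $N|S|$ transpositions meet $S$. Treating the cases $i\in\tau$ and $i\notin\tau$ separately, we get
\[
|Y_\tau|_\Omega\le4\Omega a,\qquad\sum_\tau|Y_\tau|_{(i)}\le4\Omega Na+2\Omega N|\varphi|'_{(i)} .
\]
Also $|b_\tau|_\Omega\le\Omega^2\eta$ and $\sum_\tau|b_\tau|_{(i)}\le N\Omega^2\eta$. As long as $a\le1$, the first inequality in \eqref{e:leib} gives
\begin{equation}\label{e:N}
|\cN|_{(i)}\le CN(\eta+a)\big(a+|\varphi|'_{(i)}\big).
\end{equation}
At an index $i$ with $|\varphi|_{(i)}=a$ we have $|\varphi|'_{(i)}\ge a$. So Lemma \ref{l:diss} and \eqref{e:N} show that, as long as $\eta+a$ is below a small absolute constant,
\[
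\partial_s^+a\le-\frac{\theta N}8a+\Omega\eta(1+\theta N)e^s\mathbf 1_{s\le0}.
\]
Gronwall's inequality gives
\begin{equation}\label{e:a}
a\le\Omega\eta\,\frac{1+\theta N}{1+\theta N/8}\le8\Omega\eta .
\end{equation}
For small $\eta$ this bound closes the argument. The component $\varphi_\emptyset$ does not enter the right side of \eqref{e:phi}. Hence the solution exists for all $s\ge s_0$ and satisfies \eqref{e:a}, and $a\to0$ as $s\to\infty$.

Let $R=\theta\cN^{\rm lg}$. Since $\Omega=4\omega$ and $|\varphi|'_{(i)}\le Na$, the bounds \eqref{e:N} and \eqref{e:a} give
\begin{equation}\label{e:R}
|R|_\omega\le2^{-N}\sum_i|R|_{(i)}\le C\theta N^32^{-N}\eta^2\le C\theta N\eta^2 .
\end{equation}

\medskip\noindent\emph{Step 2: the correction.}
By \eqref{e:walk} and \eqref{e:phi}, the function $e^{-\varphi}\psi$ solves the linear equation
\begin{equation}\label{e:zeta}
\partial_s\zeta=\theta\Delta\zeta+\theta\sum_\tau\gamma_\tau\Delta_\tau\zeta+R\zeta,\qquad\gamma_\tau=(1+b_\tau)e^{Y_\tau}-1 .
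\end{equation}
Here $|\gamma_\tau|_\omega\le C\eta$. We solve \eqref{e:zeta} for expansions, with $\tilde\Delta$ in place of $\Delta$. At time $s_0$ we take $\zeta_\emptyset=1$, $\zeta_{[N]}=\psi_{s_0}-1$, and all other components zero. By uniqueness, this expansion represents $e^{-\varphi}\psi$ at all later times.

The last two terms of \eqref{e:zeta} have no component at $\emptyset$. We have $\sum_\tau\|\Delta_\tau\zeta\|\le2\omega N\|\zeta\|'$. So by \eqref{e:leib} and \eqref{e:R}, their norm $\|\cdot\|$ is at most
\[
C\theta N\eta\|\zeta\|'+C\theta N\eta^2\big(|\zeta_\emptyset|+\|\zeta\|\big).
\]
For small $\eta$, Lemma \ref{l:diss} now gives
\[
\partial_s^+\|\zeta\|\le-\frac{\theta N}{32}\|\zeta\|+\frac{\theta N}{128}|\zeta_\emptyset|,\qquad|\partial_s\zeta_\emptyset|\le\frac{\theta N}\omega\|\zeta\| .
\]
Thus $I=\|\zeta\|-\frac12|\zeta_\emptyset|$ satisfies $\partial_s^+I\le-\theta NI/64$. Since $I(s_0)<0$, we get $I(s)<0$ for all $s\ge s_0$. In particular $\zeta_\emptyset\ne0$.

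\medskip\noindent\emph{Step 3: conclusion.}
We have shown that
\[
\psi_s=e^{\varphi_\emptyset}\zeta_\emptyset\cdot e^{\varphi^*}(1+\zeta^*),\qquad\|\varphi^*\|_\infty\le Na,\qquad\|\zeta^*\|_2<\tfrac12,
\]
where $\varphi^*=\sum_{S\ne\emptyset}\varphi_S$ and $\zeta^*=\sum_{S\ne\emptyset}\zeta_S/\zeta_\emptyset$. As $s\to\infty$ we have $Na\to0$, so the mean of $e^{\varphi^*}(1+\zeta^*)$ has real part at least $\frac12-o(1)$. The prefactor is a nonzero constant. Hence $\psi_s$ has nonzero mean for large $s$. \qed

\section{Proof of Main Results}\label{s:proof}

\subsection{A technical lemma}

In this subsection and the next three, series in $t$ are read up to an arbitrary fixed weighted degree $n$, with $N$ large. Let $\mathcal P_n$ be the finite-dimensional space of polynomials in $X_1,X_2,\dots$ of weighted degree at most $n$. Suppose that either $\delta\equiv1$ or $\delta\to0$, and that $\hbar/\delta^2\to\fh<\infty$. Given constants $v_a^N\to v_a$, put
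\begin{equation}\label{e:X}
X=\frac{K(m)-v^N}\delta,\qquad\Psi_N(t;X)=\chi_\la(t/\delta)\,e^{-\langle t,v^N\rangle/\delta}.
\end{equation}

\begin{lemma}\label{l:basis}
The coefficients of the monomials in $t$ of weighted degree at most $n$ in $\Psi_N$ are elements of $\mathcal P_n$. They converge to the corresponding coefficients of $\exp(\langle t,X\rangle+\fh B[t]/2)$, which form a basis of $\mathcal P_n$.

Consequently, all joint moments of $X$ converge if and only if all coefficients of $\ln F_N(t/\delta)-\langle t,v^N\rangle/\delta$ converge. In that case
\begin{equation}\label{e:mgf}
\lim\ln\E e^{\langle t,X\rangle}=\lim\big(\ln F_N(t/\delta)-\langle t,v^N\rangle/\delta\big)-\tfrac12\fh B[t]
\end{equation}
as formal series.
\end{lemma}

\begin{proof}
By \eqref{e:exp} and $u=\hbar t$,
\[
\ln\Psi_N=\langle t,X\rangle+\sum_{r\ge2}\frac{\hbar^{r-1}}{\delta^r\,r!}\sum_{k_1,\dots,k_r}\Phi_\bk\big(K^{-1}(v^N+\delta X)\big)\,t_{k_1}\cdots t_{k_r}.
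\]
By Proposition \ref{p:exp}, $\Phi_\bk(K^{-1}(v^N+\delta X))$ lies in $\mathcal P_{|\bk|}$ and has convergent coefficients. For $r\ge3$ we have $\hbar^{r-1}\delta^{-r}=(\hbar/\delta^2)^{r-1}\delta^{r-2}\to0$. The term $r=2$ tends to $\fh B[t]/2$, which is zero when $\delta\equiv1$. This proves the convergence.

The coefficients of $e^{\langle t,X\rangle}$ are multiples of the monomials in $X$, and multiplication by $e^{\fh B[t]/2}$ is unitriangular. So the limiting coefficients form a basis. For large $N$ the coefficients of $\Psi_N$ therefore form a basis too, and the transition matrices to and from the monomials converge. It remains to note that $\E\Psi_N=F_N(t/\delta)e^{-\langle t,v^N\rangle/\delta}$, a series with constant term one.
\end{proof}

\subsection{Law of large numbers}

\begin{proof}[Proof of Theorem \ref{t:lln}]
The maps $K$ and $K^{-1}$ are polynomial with convergent coefficients. So the law of large numbers holds for $m$ if and only if the joint moments of $K(m)$ converge to those of a constant vector $v$, and then $\fp=W(0,v)$. Apply Lemma \ref{l:basis} with $\delta\equiv1$ and $v^N=0$. It shows that this happens exactly when $\ln F_N(t)\to\langle t,v\rangle$ coefficientwise.
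\end{proof}

\subsection{Central limit theorems for one level}

\begin{proof}[Proof of Theorem \ref{t:clt}]
By \eqref{e:exp}, $\fc_a=\E K_a(m)$. We take $v^N_a=\fc_a$ in \eqref{e:X}, so that $\E X=0$.

Suppose \eqref{e:cond} holds. By Lemma \ref{l:basis} the moments of $X$ converge, and \eqref{e:mgf} gives the stated cumulants. Expand $m=K^{-1}(v^N+\delta X)$ by Taylor's formula. This gives $\E m_k\to W_k(0,v)$ and
\begin{equation}\label{e:delta}
\xi_k=\sum_{a\le k}(J_{ka}+o(1))X_a+\delta\big(R_k(X)-\E R_k(X)\big),
\end{equation}
where $R_k$ is a polynomial with bounded coefficients and the terms $o(1)$ are deterministic. So the moments of $\xi$ converge to those of $JX$.

Conversely, suppose the fluctuations converge. Expand $K(m)=K(\E m+\delta\xi)$ in the same way. We find that $\fc_a=\E K_a$ converges and that the moments of $X$ converge. Lemma \ref{l:basis} then gives \eqref{e:cond}.

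Since $J$ is invertible, $JX$ is Gaussian if and only if $X$ is. Its covariance is $\sum_{a,b}J_{ka}J_{lb}(\fd_{a,b}-\fh B_{ab})$, which is \eqref{e:cov} by \eqref{e:B}.
\end{proof}

\subsection{Central limit theorems for several levels}

\begin{proof}[Proof of Theorem \ref{t:multi}]
Necessity follows from Theorem \ref{t:clt}. Assume that \eqref{e:cond} holds at each level, and define $X^{(j)}$ and $\Psi_N^{(j)}$ as in the previous proof. Let $\Theta_j(t)=\lim\E e^{\langle t,X^{(j)}\rangle}$.

At level $j$ we have $t_a=\sigma_j^{1-a}L^a\sum_i(x_i-1)^a$. Setting variables equal to $1$ does not change the power sums of $x-1$. So \eqref{e:kernel} reads
\[
\E\big[\chi_{\la^{(j)}}(t)\,\big|\,\la^{(j-1)}\big]=G_j(t)\,\chi_{\la^{(j-1)}}(\Lambda_jt),\qquad(\Lambda_jt)_a=(\sigma_j/\sigma_{j-1})^{a-1}t_a .
\]
Taking expectations identifies $G_j$, and we obtain
\[
\E\big[\Psi^{(j)}_N(t;X^{(j)})\,\big|\,\la^{(j-1)}\big]=\Psi_N^{(j-1)}(\Lambda_jt;X^{(j-1)})\,\frac{\E\Psi_N^{(j)}(t)}{\E\Psi_N^{(j-1)}(\Lambda_jt)} .
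\]
By Lemma \ref{l:basis}, conditional expectation thus acts as a linear map $\mathcal P_n\to\mathcal P_n$, from polynomials in $X^{(j)}$ to polynomials in $X^{(j-1)}$. These maps converge. With $\bar\Lambda_j=\lim\Lambda_j$, the limiting map is
\begin{equation}\label{e:step}
e^{\langle t,X^{(j)}\rangle}\longmapsto e^{\langle\bar\Lambda_jt,X^{(j-1)}\rangle}\,\frac{\Theta_j(t)}{\Theta_{j-1}(\bar\Lambda_jt)} .
\end{equation}
Applying these maps from the last level to the first shows that all joint moments of $X^{(0)},\dots,X^{(p)}$ converge.

Formula \eqref{e:step} says that, in the sense of moments, the limit satisfies $X^{(j)}=\bar\Lambda_jX^{(j-1)}+Z^{(j)}$ with $Z^{(j)}$ independent of the earlier levels. If every $\ln\Theta_j$ is quadratic, then every $Z^{(j)}$ is Gaussian, and so is the array. For $i\le j$,
\[
\lim\cov(X_a^{(i)},X_b^{(j)})=(\rho_j/\rho_i)^{b-1}\big(\fd^{(i)}_{a,b}-\fh_iB^{(i)}_{ab}\big).
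\]
Now \eqref{e:delta} transfers these statements to $\xi$, and \eqref{e:B} gives \eqref{e:mcov}.
\end{proof}

\subsection{Convergence in distribution}

\begin{lemma}\label{l:char}
Fix $n$, $t\in\R^n$ and $\fb\geq1$. Suppose that $\delta$ and $\hbar/\delta^2$ are bounded. Uniformly over $\la$ with $\max_i|y_i|\le\fb$,
\[
\chi_\la\langle\ri t/\delta\rangle=\exp\Big(\frac\ri\delta\langle t,K(m)\rangle-\frac\hbar{2\delta^2}\sum_{a,b\le n}\Phi_{a,b}(m)t_at_b+O\big(\hbar^2/\delta^3\big)\Big).
\]
\end{lemma}

\begin{proof}
For $\zeta\in\C^n$, let $w(\zeta)$ be the point with $u_a=\zeta_a$ for $a\le n$ and $u_a=0$ for $n<a\le N$. By Newton's identities, $\prod_i(1-w_iz)$ is the Taylor polynomial of degree $N$ of
\[
h(z)=\exp\Big(-N\sum_{a\le n}\zeta_az^a/a\Big).
\]
Let $\varrho=2\fb/c$, and suppose that $\sum_a|\zeta_a|(3\varrho)^a/a\le1/2$. This defines a neighbourhood of $\zeta=0$ that does not depend on $N$. For $|z|\le3\varrho$ we have $e^{-N/2}\le|h(z)|\le e^{N/2}$. For $|z|\le\varrho$, Cauchy's estimate bounds the Taylor remainder by $e^{N/2}3^{-N}<e^{-N/2}$. So the Taylor polynomial has no zero in $|z|\le\varrho$, which means that $|w_i|<c/(2\fb)$ for all $i$.

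Let $\phi_d$ be the homogeneous component of degree $d$ of $\hbar\ln\chi_\la(1+\eps w)$. By Theorem \ref{t:zero} and Cauchy's estimate,
\begin{equation}\label{e:geom}
|\phi_d(w)|\le2^{-d}\qquad\text{for }\max_i|w_i|\le c/(2\fb).
\end{equation}
Each $\phi_d(w(\zeta))$ is a polynomial in $\zeta$, homogeneous of weighted degree $d$. Hence $\sum_d\phi_d(w(\zeta))$ is holomorphic and bounded by one on the fixed neighbourhood. Its linear and quadratic terms in $\zeta$ come from $d\le2n$, so Proposition \ref{p:exp} identifies them. Therefore
\[
\hbar\ln\chi_\la(1+\eps w(\zeta))=\sum_aK_a(m)\zeta_a+\frac12\sum_{a,b}\Phi_{a,b}(m)\zeta_a\zeta_b+O(|\zeta|^3),
\]
with a constant depending only on $n$ and $\fb$. Take $\zeta=\ri\hbar t/\delta$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:levy}]
The variables $K_a(m)$ and $\Phi_{a,b}(m)$ are real and uniformly bounded.

(a) Lemma \ref{l:char} with $\delta\equiv1$ gives $F_N\langle\ri t\rangle=\E e^{\ri\langle t,K(m)\rangle}+O(\hbar)$. So the stated condition is equivalent to $K(m)\to v$ in probability, and hence to $m\to W(0,v)$ in probability. For measures supported in a fixed interval, convergence of moments is equivalent to weak convergence.

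(b) Now $\Phi_{a,b}(m)\to B_{ab}$ in probability, and $\hbar^2/\delta^3\to0$. For arbitrary real $v^N$, let $X^N=(K(m)-v^N)/\delta$. Lemma \ref{l:char} and bounded convergence give
\[
e^{-\ri\langle t,v^N\rangle/\delta}F_N\langle\ri t/\delta\rangle=e^{-\fh B[t]/2}\,\E e^{\ri\langle t,X^N\rangle}+o(1).
\]
By L\'evy's theorem, the second statement is equivalent to the convergence of $X^N$ in finite-dimensional distributions, for some $v^N$.

Match the centrings by $v^N=K(\fp^N)$. Either statement forces $v^N\to v$, because $\delta\to0$ and $K(m)\to v$ in probability. Taylor's formula for $K$ and $K^{-1}$ then shows that $X^N$ converges to $X$ if and only if $(m-\fp^N)/\delta$ converges to $JX$. The assertion about Gaussian limits follows from the form of the characteristic function of $X$.
\end{proof}

\section{Applications}\label{s:appl}

\subsection{Asymptotics of Jack characters}

The asymptotics in \cite{H} concern finitely many derivatives at unity. Theorem \ref{t:zero} lets all the variables move at once.

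\begin{corollary}
Let $\la=\la(N)$ satisfy $\max_i|y_i|\le\fb$ and $m_k\to\fp_k$ for all $k$. Let $w=w(N)\in\C^N$ satisfy $\max_i|w_i|\le c/(2\fb)$ and $\frac1N\sum_iw_i^a\to\bar u_a$ for all $a$. Then
\[
\lim_{N\to\infty}\frac{\ln\chi_\la(1+\eps w)}{N(1+\theta N)}=\bar\Phi(\bar u;\fp),
\]
where $\bar\Phi$ solves \eqref{e:HJ}. The series on the right, summed by weighted degree, converges geometrically.
\end{corollary}

\begin{proof}
Each homogeneous component converges by Proposition \ref{p:exp}. The bound \eqref{e:geom} justifies exchanging the limit and the sum.
\end{proof}

\subsection{Littlewood--Richardson coefficients}

Let $\la=\la(N)$ be deterministic, with $m_k\to\fp_k$ for all $k$. By \eqref{e:exp}, the function $\chi_\la$ has $\fc_{k_1,\dots,k_r}=\hbar^{r-1}\Phi_\bk(m)$. So at scale $\delta=\hbar^{1/2}$ it satisfies \eqref{e:cond} with
\begin{equation}\label{e:det}
v=\bar K(\fp),\qquad\fd_{a,b}=B_{ab}(v),\qquad\fd_{k_1,\dots,k_r}=0\quad(r\ge3).
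\end{equation}
The coefficients $\fc_\bk$ add under multiplication of generating functions. Theorem \ref{t:clt} therefore gives the following statement, which does not require the Jack Littlewood--Richardson coefficients to be positive.

\begin{corollary}
Let $\la'$ and $\la''$ be two such sequences, with data $v'$ and $v''$. The measures defined by $F_N=\chi_{\la'}\chi_{\la''}$ satisfy the central limit theorem at scale $\hbar^{1/2}$, with $v=v'+v''$ and $\fd_{a,b}=B_{ab}(v')+B_{ab}(v'')$.
\end{corollary}

\subsection{Nonintersecting random walks and corners}

\begin{corollary}\label{c:walk}
In Section \ref{s:multi}, let $\la^{(0)}$ be deterministic with convergent moments. Let $G_j=\prod_i\Gamma_j(x_i)$, where $\Gamma_j(1)=1$ and each Taylor coefficient of $\sigma_j^{-1}\ln\Gamma_j(1+\eps_jw)$ converges. Then all levels jointly satisfy the central limit theorem at scale $\hbar^{1/2}$. The covariance is \eqref{e:mcov}, with
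\[
\fd_{a,b}^{(j)}=\rho_j^{\,a+b-2}B^{(0)}_{ab}(v^{(0)}).
\]
\end{corollary}

\begin{proof}
The series $\ln G_j$ is linear in $t$, with convergent coefficients. The generating function of level $j$ is $G_j(t)F_N^{(j-1)}(\Lambda_jt)$. Starting from \eqref{e:det}, induction gives \eqref{e:cond} at each level, with the stated $\fd^{(j)}_{a,b}$ and with vanishing higher limits. Apply Theorem \ref{t:multi}.
\end{proof}

The choice $\Gamma_j=1$ gives the Jack corners process. If $T/L$ converges, the corollary also covers $\Gamma_j(x)=e^{T(x-1)}$, which is the nonintersecting Poisson walk of \cite{GS} run for time $T$. For integer $T$ and fixed $0<q<1$ it covers $\Gamma_j(x)=(1-q+qx)^T$, which is $T$ steps of the Bernoulli walk. At high temperature, this gives the fluctuations around the limits found for these walks in \cite{CD}.

For example, start the Poisson walk at $\la=0$, with $L=\sigma$ and $T=\tau\sigma$. Then $v=(\tau,0,0,\dots)$ and $\fd=0$. We have $W_2=H_2+\bar gH_1+\bar g^2/3$, and \eqref{e:cov} gives
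\[
\lim_{N\to\infty}N(1+\theta N)\operatorname{Var}(m_2)=\tau(1+\bar g+2\tau)^2+2\tau^2 .
\]
At $\bar g=0$ this is the variance of the square of a Poisson variable with mean $\tau$.

\subsection{Continuous particle systems}\label{s:cont}

For $a\in\R^N$ and $L>0$, let $\mathcal B_a(z)$ be the multivariate Bessel function. Put $y_i=a_i/L$ and $\eps=0$, and replace $\chi_\la(1+\eps w)$ by $\mathcal B_a(\sigma w/L)$. All the results of Section \ref{s:main} then hold, with sums over signatures replaced by integrals and unity replaced by $z=0$. Only two inputs change.

First, Lemma \ref{l:pp} is replaced by the eigenvalue equation $\sum_iD_i^k\mathcal B_a=\sum_ia_i^k\,\mathcal B_a$. This gives \eqref{e:eq} with $\eps=0$ and $q_k=m_k$.

Second, $E_\la$ is replaced by the Dunkl kernel $\mathcal E_a$. Since $\sum_iz_iD_i=\sum_iz_i\partial_{z_i}+\theta\sum_{i<j}(1-s_{ij})$, the function $\psi_s(\pi)=\mathcal E_a(e^sz_{\pi(1)},\dots,e^sz_{\pi(N)})$ solves \eqref{e:walk} with $b_\tau=0$ and $V_i=e^sa_iz_{\pi(i)}$. The upper bound needed for the Borel--Carath\'eodory step is recalled in Appendix \ref{s:app}.

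In particular, the criteria of \cite{X} extend to every sequence $\theta_N$, to several levels and, for bounded support, to convergence in distribution. Proposition \ref{p:walk} also allows $a$ to be complex, which gives the following.

\begin{corollary}
For all $N\geq1$, $\theta>0$ and $a,z\in\C^N$ with $\max_i|a_i|\cdot\max_j|z_j|\le\eta(1+\theta N)$, we have $\mathcal B_a(z)\ne0$.
\end{corollary}

\appendix
\section{Basics of Jack Polynomials}\label{s:app}

We use the following results from \cite{O,KS}. They are usually stated for partitions, and they extend to signatures after multiplication by a power of $x_1\cdots x_N$.
\begin{enumerate}
\item The character $\chi_\la$ is a convex combination of monomials $x^\alpha$ with $\la_N\le\alpha_i\le\la_1$.
\item The operators $\cC_i$ commute, and $f(\cC_1,\dots,\cC_N)\chi_\la=f(\ell_1,\dots,\ell_N)\chi_\la$ for every symmetric polynomial $f$.
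\item There is a Laurent polynomial $E_\la$ with $\cC_iE_\la=\ell_iE_\la$ for all $i$ and $E_\la(1^N)>0$. The average of $E_\la/E_\la(1^N)$ over permutations of the variables is $\chi_\la$.
\end{enumerate}
For $a\in\C^N$, the Dunkl kernel $\mathcal E_a$ is the entire function with $D_i\mathcal E_a=a_i\mathcal E_a$ and $\mathcal E_a(0)=1$. Its average over permutations of the variables is $\mathcal B_a$, whose Taylor coefficients are polynomials in $a$. For real $a$ one has $|\mathcal B_a(z)|\le\exp(\max_i|a_i|\sum_j|z_j|)$. See \cite{R}.

\end{document}
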